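\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cR{{\mathcal R}}
\def\U{{\mathcal U}}
\def\f{{\mathfrak f}}
\def\h{{\mathfrak h}}
\def\fj{{\mathfrak j}}
\def\m{{\mathfrak m}}
\def\fr{{\mathfrak r}}
\def\fu{{\mathfrak u}}
\def\e{{\epsilon}}
\def\G{{\Gamma}}
\def\zz{{\mathbf z}}
\def\br{{\mathbf r}}
\def\bw{{\mathbf w}}
\def\SL{{\mathrm{SL}}}
\def\GL{{\mathrm{GL}}}
\def\MEM{{\mathsf{MEM}}}
\def\MTM{{\mathsf{MTM}}}
\def\geom{{\mathrm{geom}}}
\def\loc{{\mathrm{loc}}}
\def\Abar{{\overline{\A}}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Res{\operatorname{Res}}
\newcommand\quo{\operatorname{quo}}
\newcommand\sgn{\operatorname{sgn}}
\renewcommand\Im{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
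\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Higher Order Terms of the Motivic Pollack Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A presentation of the fundamental Lie algebra of a tannakian category tells us which iterated extensions of its simple objects exist. For the category $\MTM$ of mixed Tate motives over $\Z$, the pronilpotent radical of this Lie algebra is free \cite{dg}. For the category $\MEM_1$ of universal mixed elliptic motives of Hain and Matsumoto \cite{hm} it is not. As a Lie algebra with an $\mathfrak{sl}_2$-action, it is generated by elements $\e_4,\e_6,\dots$ dual to the Eisenstein series and elements $\zz_3,\zz_5,\dots$ dual to the odd zeta values. Their main theorem \cite[Thm.~25.1]{hm} produces relations in each degree $d\ge2$. There is a relation $\br_{f,d}$ between the $\e_k$ for each cusp form $f$. When $d\ge4$ is even, there are also relations that express $[\zz_{d-1},\e_K]$ in terms of the $\e_k$. The theorem determines the quadratic parts of these relations. The problem of finding the other terms is posed in \cite[\S26.4]{hm}.

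In this paper we compute terms of every length. The quadratic part of a relation of degree $d$ involves only the $\e_k$ with $k\ge d$. Our main result (Theorem~\ref{thm:main}) is a closed formula for the coefficient of \emph{every} word in these generators and their $\mathfrak{sl}_2$-translates, in both kinds of relation. When $d\le4$ no generator is left out, so that $\br_{f,3}$, $\br_{f,4}$ and $[\zz_3,\e_K]$ are determined completely in all weights. When $d\ge5$ we do not determine the terms that contain some $\e_k$ with $k<d$.

The formula for $\br_{f,d}$ is as follows. Words of length $r$ are encoded by polynomials in $x_1,y_1,\dots,x_r,y_r$. Set $D_i=y_ix_{i+1}-x_iy_{i+1}$. If $f$ has weight $K$, then, modulo the $\e_k$ with $k<d$,
$$
\br_{f,d}\equiv\sum_{r=2}^d\ \sum_{\substack{a_1+\dots+a_r=K\\ J_1+\dots+J_{r-1}=d-1}}
c_f(a;J)\,\quo\bigg(\frac{x_1^{a_1}\cdots x_r^{a_r}}{x_1x_r}\prod_{i=1}^{r-1}D_i^{J_i-1}\bigg).
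$$
Here each $a_i+J_{i-1}+J_i$ is even and at least $\max(d,4)$, and $\quo$ is division with the remainder discarded. The coefficient is the absolutely convergent series of modular symbols
$$
c_f(a;J)=\sum_{\lambda}\ \prod_{i=1}^{r-1}\delta_{J_i}\big(\det(\lambda_i,\lambda_{i+1})\big)
\sum_{s\in\Q}\Res_{\tau=s}\frac{\int_s^{i\infty}f(z)(\tau-z)^{K-2}dz}{\prod_i(m_i\tau+n_i)^{a_i}}\,d\tau .
$$
It runs over the $\SL_2(\Z)$-orbits of $r$-tuples of non-zero vectors $\lambda_i=(m_i,n_i)$ that generate $\Z^2$. The weight $\delta_J(c)$ is essentially $c^{-J}$; see (\ref{eqn:delta}). When $r=2$ there are just two orbits, and they give the period polynomial of $f$. The formula for $[\zz_{d-1},\e_K]$ has the same shape, but its coefficients are products of Bernoulli numbers.

The proof compares two modular connections. The Eisenstein connection of $\MEM_1$ has conjugate monodromy on the upper and lower half planes. We construct a second connection with this property by summing explicit rational functions over chains of lattice vectors. The Eichler--Shimura isomorphism forces the two to have the same cuspidal part. So the cusp forms that occur in the lattice sum must have coefficients that vanish in the Lie algebra of $\MEM_1$. The argument uses neither Pollack's theorem nor Brown's period computations, and so it also gives a new proof of \cite[Thm.~25.1]{hm}.

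Part~1 constructs and evaluates the lattice sums. Part~2 deduces the relations and explains the obstacle to treating the remaining generators.

\subsection{History}

Pollack \cite{pollack} found the quadratic parts of the cuspidal relations in the derivation algebra of a free Lie algebra of rank two, and computed the full relations in the first cases. Baumard and Schneps \cite{bs} proved that the relations of degree $3$ lift to that algebra. Further examples are computed in \cite{bms}. The proof in \cite{hm} rests on Brown's evaluation \cite{mmv} of double Eisenstein integrals. Dorigoni et al.\ \cite{canon} give a recursive method for computing the brackets $[\zz_w,\e_K]$, and closed formulas for their terms of length three when $w=3,5$. We know of no earlier general formula for a non-quadratic term of $\br_{f,d}$.

Several ingredients below are borrowed. The function $B$ of Section~\ref{sec:motivic} is, on the locus $z=\bar\tau$, a version of Brown's generating series of equivariant iterated Eisenstein integrals \cite{equiv}. Poincar\'e series of a different kind for such integrals of small length are studied in \cite{dks,nonhol}. Our lattice sums of length two are the double Eisenstein series of Diamantis and O'Sullivan \cite{dos}, who computed their Petersson products; see also \cite{kz}. Sums with determinants in the denominator go back to Sczech \cite{sczech}. The factorization in Section~\ref{sec:rational} is modelled on the ADHM equation \cite{adhm} and on the rank one condition for Calogero--Moser matrices \cite{wilson}.

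\section{Notation and Conventions}

Throughout, $d\ge2$ is a fixed integer.

\subsection{Modular forms}
Set $\G=\SL_2(\Z)$ and let $\h^\pm$ be the upper and lower half planes. For a row vector $v=(m,n)$ write $v(\tau)=m\tau+n$. Then $(v\gamma)(\tau)=j(\gamma,\tau)v(\gamma\tau)$, where $j$ is the usual factor of automorphy, and
\begin{equation}\label{eqn:det}
v(\sigma)v'(\tau)-v(\tau)v'(\sigma)=(\sigma-\tau)\det(v,v').
\end{equation}
Define $\beta_k$ by $t/(e^t-1)=\sum\beta_kt^k$. For even $k\ge4$ we have $2\zeta(k)=-(2\pi i)^k\beta_k$, and we define $E_k$ on $\h^+\cup\h^-$ by $2\zeta(k)E_k(\tau)=\sum_{\lambda\in\Z^2-\{0\}}\lambda(\tau)^{-k}$.

\subsection{Lie algebras}
Let $\fu$ and $\fu^\geom$ be the Lie algebras $\fu_1^\MEM$ and $\fu_1^\geom$ of \cite{hm}, with their canonical de~Rham bigrading \cite[\S23]{hm}. An element of $\mathrm{Gr}^M_{-2j}\mathrm{Gr}^W_{-w}$ has \emph{degree} $j$ and \emph{weight} $w$. Its $\mathfrak{sl}_2$-weight is $w-2j$. Infinite sums are understood weight by weight.

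In terms of the generators $\mathbf e_k$ of \cite{hm}, set $\e_0=\mathbf e_0$ and $\e_k=(k-2)!\,\mathbf e_k/2$. For even $k\ge4$, the element $\e_k$ is a highest weight vector of degree $1$ and weight $k$. We have $\fu^\geom=\f/\fr$, where $\f$ is free on the $\e_0^j\cdot\e_k$, $0\le j\le k-2$. The quotient $\fu/\fu^\geom$ is free on the images of $\SL_2$-invariant elements $\zz_3,\zz_5,\dots$, where $\zz_w$ has degree $w$ and is dual to the motivic zeta value of weight $w$ \cite[\S20]{hm}. Denote by $\fj_d$ the ideal of $\f$, or of $\fu^\geom$, generated by the $\e_0^j\cdot\e_k$ with $k<d$. It is zero when $d\le4$.

\subsection{Polynomials}
Let $T_r=\Q[X_1,\dots,X_r]$, where $X_i=(y_i,x_i)$. Concatenation makes $T=\bigoplus_{r\ge0}T_r$ the tensor algebra on $T_1$. The group $\SL_2$ acts by $(\gamma F)(X)=F(X\gamma)$, and $D_i=\det(X_i,X_{i+1})$ is invariant. A monomial has \emph{type} $(k_1,\dots,k_r)$, where $k_i=2+\deg_{X_i}$. Its weight is $\sum k_i$ and its degree is $r+\sum\deg_{y_i}$.

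We embed the enveloping algebra $U\f$ in $T$ by $\e_k\mapsto x^{k-2}$, with $\e_0$ acting as $\sum y_i\partial/\partial x_i$. Thus $e^{\tau\e_0}$ replaces $x_i$ by $X_i(\tau)$. The quadratic highest weight vectors of \cite[\S24]{hm} become
\begin{equation}\label{eqn:w}
\bw^d_{a,b}=(-D_1)^{d-2}x_1^{2a-d+2}x_2^{2b-d+2}-D_1^{d-2}x_1^{2b-d+2}x_2^{2a-d+2}.
\end{equation}
A type is \emph{admissible} if every $k_i$ is even and at least $\max(d,4)$. The monomials of admissible type span a copy of $U(\f/\fj_d)$, and projection onto it is an algebra homomorphism.

\subsection{Indices}\label{sec:indices}
An \emph{index} $(a;J)$ consists of integers $a_1,\dots,a_r\ge1$ and $J_1,\dots,J_{r-1}\ge0$. Set $|a|=\sum a_i$, $|J|=\sum J_i$, $J_0=J_r=0$ and
$$
k_i=a_i+J_{i-1}+J_i,\qquad
m_{a;J}=\frac{x_1^{a_1}\cdots x_r^{a_r}}{x_1x_r}\prod_{i=1}^{r-1}D_i^{J_i-1}.
$$
The index is \emph{admissible} if $(k_1,\dots,k_r)$ is admissible, $|J|\le d-1$, and $a\ne(1,1)$. Then $m_{a;J}$ is a highest weight vector of type $(k_1,\dots,k_r)$, degree $|J|+1$ and $\mathfrak{sl}_2$-weight $|a|-2$.

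An admissible index is \emph{special} if there is an $s$ such that $a_s=1$ and such that, for $1\le i<r$, we have $J_i>0$ exactly when $i\in\{s-1,s\}$. In this case $s$ is unique, $k_s=d$ and $|J|=d-1$. So special indices exist only when $d\ge4$ is even. The sign of a special index is
$$
\sgn(a;J)=\begin{cases}1&s=1,\\ (-1)^{J_s}&1<s<r,\\ -1&s=r.\end{cases}
$$
For $c\in\Z$ define $\delta_J(c)$ by $(c-D)^{-1}=\sum_{J\ge0}\delta_J(c)D^{J-1}$. That is,
\begin{equation}\label{eqn:delta}
\delta_J(c)=c^{-J}\text{ if }Jc\ne0,\qquad\delta_0(0)=-1,\qquad\delta_J(c)=0\text{ otherwise}.
\end{equation}
A \emph{tuple} is an element $\lambda$ of $(\Z^2-\{0\})^r$. We set $\delta_J(\lambda)=\prod_i\delta_{J_i}(\det(\lambda_i,\lambda_{i+1}))$.

\part{Lattice Sums}

\section{Division by Determinants}

The element $m_{a;J}$ has a pole when some $J_i$ is zero. Set $T_r^\loc=(D_1\cdots D_{r-1})^{-1}T_r$. These spaces form an algebra $T^\loc\supset T$ under concatenation. Call $h\in T_r$ \emph{harmonic} if it is annihilated by $\partial_{y_i}\partial_{x_{i+1}}-\partial_{x_i}\partial_{y_{i+1}}$ for $1\le i<r$.

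\begin{lemma}\label{lem:quo}
There is a unique algebra homomorphism $\quo:T^\loc\to T$ that is the identity on $T$ and annihilates $h/(D_1\cdots D_{r-1})$ whenever $r\ge2$ and $h$ is harmonic. It commutes with $\SL_2$ and preserves type and degree.
\end{lemma}

\begin{proof}
Give $T_r$ the inner product for which differentiation is adjoint to multiplication. The harmonic polynomials are the orthogonal complement of the ideal $(D_1,\dots,D_{r-1})$. The fractions whose numerator lies in $D_iT_r$ form the subspace $T_i^\loc\otimes T_{r-i}^\loc$, on which the map has to be $\quo\otimes\quo$. This proves uniqueness by induction on $r$.

For existence, we check that these prescriptions are compatible. The lexicographic leading monomials $x_iy_{i+1}$ of the $D_i$ are pairwise coprime, so the $D_i$ form a regular sequence. Hence $\sum D_ip_i=0$ implies that $p_i=\sum_j q_{ij}D_j$ with $q_{ij}=-q_{ji}$. On a fraction with numerator $D_iD_jq$, the $i$th and $j$th prescriptions both give $\quo\otimes\quo\otimes\quo$. So $\quo$ is well defined. All the subspaces used are $\SL_2$-stable and graded by type and degree, which gives the last assertion.
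\end{proof}

In particular, $\quo(m_{a;0})=0$ when $r\ge2$.

\section{A Rational Solution of the Transport Equation}\label{sec:rational}

Regard the $\lambda_i$ for the moment as vectors of indeterminates. Set
$$
Z_i=(\lambda_i,X_i),\qquad Y_i=\lambda_i-X_i,\qquad G_i=\frac1{\det(\lambda_i,\lambda_{i+1})-D_i},
$$
and define
$$
b_r(z,\tau)=(\tau-z)\prod_{i=1}^r\frac1{Y_i(\tau)Y_i(z)}
\prod_{i=1}^{r-1}\big(\lambda_i(\tau)\lambda_{i+1}(z)-X_i(\tau)X_{i+1}(z)\big)G_i .
$$
Let $\alpha_r(\tau)$ be the value of $b_r(z,\tau)/(\tau-z)$ at $z=\tau$. Both functions are homogeneous of degree $-2$ in each $Z_i$, and
\begin{equation}\label{eqn:cov}
b_r(\gamma z,\gamma\tau;Z)=b_r(z,\tau;Z\gamma),\qquad\gamma\in\SL_2.
\end{equation}

Let $\cR_r$ be the span of all products of the following: a polynomial in the $Z_i$ and in three parameters $z,\tau,\sigma$; negative powers of the $Y_i(z)$, $Y_i(\tau)$, $Y_i(\sigma)$; and distinct $G_i$. Call such a product \emph{negligible} if, for some $1<s<r$, it contains $G_{s-1}G_s$ and no other factor that depends on $Z_s$.

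\begin{proposition}\label{prop:transport}
Modulo sums of negligible products,
\begin{align}
\partial_\tau b_r(z,\tau)&\equiv\alpha_r(\tau)+\sum_{0<i<r}b_i(z,\tau)\,\alpha_{r-i}(\tau),\label{eqn:ode1}\\
-\partial_z b_r(z,\tau)&\equiv\alpha_r(z)+\sum_{0<i<r}\alpha_i(z)\,b_{r-i}(z,\tau),\label{eqn:ode2}
\end{align}
where the products are concatenations. If $\phi_i=\lambda_i(\tau)/Y_i(\tau)$, then
\begin{equation}\label{eqn:alpha}
\alpha_r(\tau)\equiv\frac{\phi_1\cdots\phi_r}{\lambda_1(\tau)\lambda_r(\tau)}
\Big(1+\sum_{j=1}^r(\phi_j-1)\Big)G_1\cdots G_{r-1}.
\end{equation}
\end{proposition}

\begin{proof}
Make $\prod_{r\ge1}\cR_r$ a ring by letting consecutive factors share a variable:
$$
(F\circ F')(Z_1,\dots,Z_{r+r'-1})=F(Z_1,\dots,Z_r)F'(Z_r,\dots,Z_{r+r'-1}).
$$
Let $I\in\cR_2$ be the constant function $1$, so that $F\circ I\circ F'$ is the concatenation of $F$ and $F'$. Let $G=G_1\in\cR_2$, and write $\lambda_\tau,X_\tau,Y_\tau\in\cR_1$ for $\lambda_1(\tau),X_1(\tau),Y_1(\tau)$. The negligible products span an ideal that contains $G\circ G$. We compute modulo this ideal and omit the symbol $\circ$.

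Set $U_\tau=Y_\tau-X_\tau G$ and $V_z=Y_z-G\lambda_z$. These are invertible, and
$$
U_\tau V_z=Y_\tau Y_z-(\lambda_\tau G\lambda_z-X_\tau GX_z).
$$
The geometric series shows that $b=\sum b_r$ equals $(\tau-z)(U_\tau V_z)^{-1}$. By (\ref{eqn:det}) and the definition of $G$,
$$
U_\sigma V_\tau+(\sigma-\tau)I=U_\tau V_\sigma .
$$
We claim that
\begin{equation}\label{eqn:cocycle}
b(z,\tau)+b(\tau,\sigma)+b(z,\tau)\,I\,b(\tau,\sigma)=b(z,\sigma).
\end{equation}
Multiply on the left by $U_\tau V_z$ and on the right by $U_\sigma V_\tau$. The right side becomes $(\sigma-z)U_\tau V_\tau$. The left side becomes
$$
(\tau-z)\big(U_\sigma V_\tau+(\sigma-\tau)I\big)+(\sigma-\tau)U_\tau V_z
=U_\tau\big((\tau-z)V_\sigma+(\sigma-\tau)V_z\big).
$$
These agree because $V_z$ is an affine function of $z$. The ideal is stable under differentiating and identifying the parameters. So the derivatives of (\ref{eqn:cocycle}) in $\sigma$ at $\sigma=\tau$, and in $z$ at $z=\tau$, give (\ref{eqn:ode1}) and (\ref{eqn:ode2}).

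For the last assertion, set $\chi_i=\phi_i-1$. Then
$$
\alpha_r(\tau)=\frac{\phi_1\phi_r}{\lambda_1(\tau)\lambda_r(\tau)}\prod_{i=1}^{r-1}(\phi_i+\chi_{i+1})G_i .
$$
In the expansion of the product, a choice of $\phi_{s-1}$ followed by $\chi_{s+1}$ is negligible. The remaining choices are $\chi_2\cdots\chi_j\phi_j\cdots\phi_{r-1}$, for $1\le j\le r$. Replacing $\chi_i$ by $\phi_i$ when $1<i<j$ changes these by negligible products, and yields (\ref{eqn:alpha}).
\end{proof}

\section{Convergence}\label{sec:conv}

Some of our sums need Eisenstein summation. Fix an admissible type other than $(d,d)$. Call a tuple of length $r\ge2$ \emph{exceptional} if there is an $s$ with $k_s=d$ such that the $\lambda_i$ with $i\ne s$ are multiples of one primitive vector $\mu$, while $\lambda_s$ is not. We \emph{group} the exceptional tuples into orbits of the stabilizer of $\mu$ in $\G$. Such an orbit is obtained by replacing $\lambda_s$ by $\lambda_s+t\det(\lambda_s,\mu)\mu$, $t\in\Z$, and we sum over it as $\lim_N\sum_{|t|\le N}$. The grouping depends only on the type and is $\G$-invariant.

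\begin{lemma}\label{lem:conv}
Let $(a;J)$ be admissible. Let $h_1,\dots,h_r$ be $C^1$ functions on $\R^2-\{0\}$ with $h_i(tv)=t^{-a_i}h_i(v)$ for all $t\in\R^\times$. After grouping, the series
$$
\sum_\lambda\delta_J(\lambda)\,h_1(\lambda_1)\cdots h_r(\lambda_r)
$$
converges absolutely, and uniformly when the $h_i$ are bounded in $C^1$ on the unit circle. If the index is not special, no grouping is needed.
\end{lemma}

\begin{proof}
The summand is homogeneous of degree $-k_i\le-4$ in $\lambda_i$, so it suffices to sum over primitive vectors. A non-zero term has $\lambda_i=\pm\lambda_{i+1}$ exactly when $J_i=0$. Merging these vectors, we get a sum over primitive vectors $\mu_1,\dots,\mu_n$, no two consecutive ones parallel. Its terms are bounded by a multiple of
$$
\prod_{i=1}^n|\mu_i|^{-A_i}\prod_{i=1}^{n-1}|\det(\mu_i,\mu_{i+1})|^{-L_i}.
$$
Here the $L_i$ are the non-zero $J$'s. The exponent $A_i$ is the sum of the $k$'s merged into $\mu_i$, minus $L_{i-1}+L_i$. If $n=1$, then $A_1\ge4$ and we are done. Assume that $n\ge2$.

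The matrix $M(\mu,\mu')=|\mu|^{-3/4}|\det(\mu,\mu')|^{-1}|\mu'|^{-3/4}$, taken to be zero on parallel vectors, is square summable. Indeed, by symmetry we may assume that $|\mu'|\ge|\mu|$. The $\mu'$ with $\det(\mu,\mu')=c$ lie in a progression with difference $\mu$, so the sum of $|\mu'|^{-3/2}$ over them is $O(|\mu|^{-3/2})$. Finally, $\sum_{c,\mu}c^{-2}|\mu|^{-3}$ converges.

If the index is not special, then every $A_i\ge2$. The sum is then bounded by a multiple of $\langle v,M^{n-1}v\rangle$, where $v(\mu)=|\mu|^{-5/4}$ is square summable.

If the index is special, then $d\ge4$ and $n\le3$. Suppose first that $n=3$, so that $A_2=1$ and $L_1+L_2=d-1$, and consider the terms in which $\mu_1$ and $\mu_3$ are not parallel. By symmetry we may assume that $L_2\ge2$. Then $A_1\ge3$ and $A_3\ge2$. Set $c=\det(\mu_1,\mu_2)$ and $c'=\det(\mu_2,\mu_3)$. The bound above is at most
$$
|\mu_1|^{-3}\cdot M(\mu_2,\mu_3)\cdot|\mu_3|^{-5/4}|cc'|^{-1}.
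$$
Given $\mu_1$ and $\mu_3$, the pair $(c,c')$ determines $\mu_2$. So the last factor is square summable in $(\mu_2,\mu_3)$, uniformly in $\mu_1$, and the Cauchy--Schwarz inequality applies.

The remaining terms are exceptional. They are multiples of
$$
O(|\mu|^{-A})\det(\lambda_s,\mu)^{1-d}h_s(\lambda_s),
$$
where the first factor depends only on $\mu$. The exponent $A=|a|-1$ is odd and is not $1$, so $A\ge3$. The line $\det(\lambda_s,\mu)=c$ contains $|c|$ groups, and $\sum|c|^{2-d}$ converges. It therefore suffices to bound the symmetric sum of $h_s$ over a progression $v+\Z\nu$ of non-zero lattice vectors by a constant. Choose $v$ of least length. The terms with $|t\nu|\le2|v|$ contribute $O(1/|v|+1/|\nu|)$. Since $h_s$ is odd, the others pair off to give
$$
h_s(t\nu+v)-h_s(t\nu-v)=O\big(|v|/|t\nu|^2\big),
$$
and these contribute $O(1/|\nu|)$.
\end{proof}

\section{Constant Terms and Petersson Products}

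For an admissible index and $\tau\in\h^+\cup\h^-$, define
$$
\cG_{a;J}(\tau)=\sum_\lambda\frac{\delta_J(\lambda)}{\lambda_1(\tau)^{a_1}\cdots\lambda_r(\tau)^{a_r}}.
$$

\begin{proposition}\label{prop:constant}
On each half plane, $\cG_{a;J}$ is a holomorphic modular form of weight $|a|$. If $J\ne0$ and the index is not special, it is a cusp form. If the index is special and $|a|=K$, then
$$
\lim_{\Im\tau\to\pm\infty}\cG_{a;J}(\tau)=\pm(2\pi i)^{K+d-1}\zeta(d-1)\sgn(a;J)\prod_{i\ne s}\beta_{k_i}.
$$
\end{proposition}

\begin{proof}
Holomorphy and the transformation law follow from Lemma~\ref{lem:conv}. On the standard fundamental domain and its mirror image we have $|\lambda(\tau)|\ge|\lambda|/\sqrt2$. The sum of $1/\lambda(\tau)$ over $\lambda\in v+\Z\nu$ equals $(\pi/\nu(\tau))\cot(\pi v(\tau)/\nu(\tau))$. This is uniformly bounded there, as $\cot\pi w=O(1+\mathrm{dist}(w,\Z)^{-1})$. So the majorants in the proof of Lemma~\ref{lem:conv} can be chosen independently of $\tau$ in these domains, and we may take the limit termwise.

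When $J\ne0$, only the groups of a special index with $\mu=\pm(0,1)$ survive. Write $\lambda_i=(0,t_i)$ for $i\ne s$, and $\lambda_s=(m,n)$. The sum over $\lambda_s$ gives
$$
\sum_{m\ne0}m^{1-d}\,\pi\cot(\pi m\tau)\longrightarrow\mp2\pi i\,\zeta(d-1).
$$
The sum over $t_i$ gives $-(2\pi i)^{k_i}\beta_{k_i}$, and $\sum_{i\ne s}k_i=K+d-2$. Each $J_i=0$ with $1\le i<r$ gives a factor $-1$, and $\det(\lambda_{s-1},\lambda_s)=-t_{s-1}m$ gives a factor $(-1)^{J_{s-1}}$. The product of these three kinds of sign is $-\sgn(a;J)$.
\end{proof}

Let $f$ be a cusp form of weight $K=|a|$. For a tuple $\lambda$ that spans $\Q^2$, set $R(\tau)=\prod\lambda_i(\tau)^{-a_i}$ and
$$
\{\lambda;a\}_f=\sum_{s\in\Q}\Res_{\tau=s}\Big(R(\tau)\int_s^{i\infty}f(z)(\tau-z)^{K-2}dz\Big)d\tau .
$$
This is a finite rational combination of modular symbols of $f$. If we include $s=\infty$ in the sum, the residue theorem allows us to replace the upper limit by any cusp. A change of variables then shows that
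\begin{equation}\label{eqn:hecke}
\{\lambda M;a\}_f=\{\lambda;a\}_{f'},\qquad f'(z)=j(M^\ast,z)^{-K}f(M^\ast z),
\end{equation}
for each integral matrix $M$ of positive determinant with adjugate $M^\ast$. In particular, $\{\lambda;a\}_f$ depends only on the $\G$-orbit of $\lambda$. Define
\begin{equation}\label{eqn:cf}
c_f(a;J)=\sum_\lambda\delta_J(\lambda)\{\lambda;a\}_f ,
\end{equation}
where $\lambda$ runs over the $\G$-orbits of tuples that generate $\Z^2$.

\begin{proposition}\label{prop:petersson}
Suppose that $(a;J)$ is admissible, $|a|=K$ and $|J|=d-1$. The series (\ref{eqn:cf}) converges absolutely. If $f$ is a normalized Hecke eigenform, then
$$
\int_{\G\backslash\h^+}f\,\overline{\cG_{a;J}}\,y^{K-2}dx\,dy=2\pi(2i)^{2-K}L(f,K+d-2)\,c_f(a;J).
$$
\end{proposition}

\begin{proof}
Only tuples that span $\Q^2$ contribute to $\cG_{a;J}$, and $\G$ acts freely on them. The majorant in the previous proof is bounded on the fundamental domain. So the integral unfolds to an absolutely convergent sum over orbits, with terms
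$$
2\delta_J(\lambda)\int_0^\infty y^{K-2}\int_{-\infty}^\infty f(x+iy)R(x-iy)\,dx\,dy .
$$
For an orbit of groups, we choose the representative with $\mu=(0,1)$. The integral in $x$ is then taken symmetrically.

Since $R(w)=O(1/|w|)$ and $f$ decays at $i\infty$, we may move the contour upwards. The inner integral equals $2\pi i\sum_s\Res_{w=s}R(w)f(w+2iy)\,dw$. The poles of $R$ have order at most $K-1$. As $f$ decays rapidly at every cusp, integration by parts gives, for $0\le n\le K-2$,
$$
\int_0^\infty f^{(n)}(s+2iy)\,y^{K-2}dy=(2i)^{1-K}\,\partial_w^n\Big|_{w=s}\int_s^{i\infty}f(z)(w-z)^{K-2}dz .
$$
So the orbit contributes $2\pi(2i)^{2-K}\delta_J(\lambda)\{\lambda;a\}_f$. In particular, the subseries (\ref{eqn:cf}) converges absolutely.

Every orbit has a unique representative $\lambda M$, where $\lambda$ runs over representatives of the orbits in (\ref{eqn:cf}), and $M$ over representatives of the cosets $M\G$ of integral matrices of determinant $N\ge1$. We have $\delta_J(\lambda M)=N^{1-d}\delta_J(\lambda)$. By (\ref{eqn:hecke}), the sum over the $M$ of determinant $N$ replaces $f$ by $N^{1-K}T_Nf$. Summing over $N$ produces the $L$-value.
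\end{proof}

\part{The Relations}

\section{Matched Pairs}

Let $\A$ be a $\C$-algebra with an $\SL_2$-action, graded by degree and weight. Assume that it is generated by copies of the modules spanned by the $\e_0^j\cdot\e_k$, where $k\ge\max(d,4)$ is even, with finitely many copies for each $k$. The examples we need are
$$
\A_1=U(\f/\fj_d)\otimes\C,\qquad\A_1\otimes\A_1,\qquad\A_2=U(\fu^\geom/\fj_d)\otimes\C .
$$
Let $\m_j$ be the largest $\SL_2$-submodule of $\A$ that lies in degrees $>j$. It is generated by the highest weight vectors of degree $>j$, and $\m_i\m_j\subseteq\m_{i+j+1}$. An invariant of positive weight is a sum of products of at least two generators. So its weight is at least $2d$ and its degree is at least $d$. These invariants and $\m_d$ therefore span an ideal. Denote the quotient by $\Abar$. Note that
\begin{equation}\label{eqn:inj}
\begin{gathered}
\A\to\Abar\text{ is injective on the highest weight vectors}\\
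\text{of degree}\le d\text{ and positive $\mathfrak{sl}_2$-weight.}
\end{gathered}
\end{equation}

\begin{definition}
A \emph{matched pair} $(u,B)$ in $\Abar$ consists of:
\begin{enumerate}
\item a function $u=\sum_{K\ge4}u_K$ on $\h^+\cup\h^-$, where $u_K$ is, on each half plane, a holomorphic modular form of weight $K$ with values in the highest weight vectors of $\mathfrak{sl}_2$-weight $K-2$;
\item a holomorphic function $B:\h^-\times\h^+\to1+\m_0$ such that, if $A(\tau)=e^{\tau\e_0}\cdot u(\tau)$, then
$$
\partial_\tau B=BA(\tau),\qquad\partial_zB=-A(z)B,\qquad B(\gamma z,\gamma\tau)=\gamma\cdot B(z,\tau)\quad(\gamma\in\G).
$$
\end{enumerate}
Denote the limit of $u$ as $\Im\tau\to\pm\infty$ by $u^\pm$.
\end{definition}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $(u,B)$ and $(u',B')$ be matched pairs with $u^+\equiv u'^+\bmod\m_{d-1}$. Then there are constants $v_K$ such that $u_K-u_K'=E_Kv_K$ on both half planes.
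\end{lemma}

\begin{proof}
Suppose that $1\le j\le d$ and that the pairs agree modulo $\m_{j-1}$. This holds when $j=1$. Modulo $\m_j$, the differences $F=B-B'$ and $\omega=A-A'$ satisfy $dF=\omega(\tau)d\tau-\omega(z)dz$. Hence
$$
\int_\tau^{\gamma\tau}\omega-\int_z^{\gamma z}\omega=(\gamma-1)\cdot F(z,\tau).
$$
So the restrictions of $u_K-u_K'$ to the two half planes have the same Eichler--Shimura class. The two restrictions of $E_K$ also have the same class. To see this, take $F$ to be the part of degree $K-2$ in $X$ of $\sum_\lambda b_1(z,\tau)$.

Subtract a multiple $E_Kv_K$ so that the restriction of $u_K-u'_K$ to $\h^-$ is cuspidal. Its class is then the complex conjugate of the class of a cusp form on $\h^+$. The Eichler--Shimura map $M_K\oplus\overline{S_K}\to H^1(\G,\mathrm{Sym}^{K-2}\C^2)$ is an isomorphism, so $u_K-u_K'\equiv E_Kv_K\bmod\m_j$ on both half planes.

If $j=d$ we are done. If $j<d$, the hypothesis gives $v_K\equiv0$. Then $F$ is a $\G$-invariant constant modulo $\m_j$, and so vanishes. Thus the pairs agree modulo $\m_j$, and the induction continues.
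\end{proof}

Set $\theta=\sum_K\theta_K$ and $\kappa=\sum_K\kappa_K$, where $K\ge4$ is even and
\begin{align*}
\theta_K&=-(K-1)(2\pi i)^K\beta_K\,\e_K,\\
\kappa_K&=(K-1)(2\pi i)^{K+d-1}\sum_{\substack{(a;J)\text{ special}\\|a|=K}}\zeta(d-1)\sgn(a;J)\Big(\prod_{i\ne s}\beta_{k_i}\Big)\quo(m_{a;J}).
\end{align*}
Note that $\kappa\in\m_{d-1}$.

\begin{proposition}\label{prop:lattice}
There is a matched pair in $\Abar_1$ with
$$
u_K=(K-1)\sum_{\substack{(a;J)\text{ admissible}\\|a|=K}}\cG_{a;J}\,\quo(m_{a;J}).
$$
It satisfies $u^\pm=\theta\pm\kappa$.
\end{proposition}

\begin{proof}
Given an element of $\cR_r$, substitute a tuple for $\lambda$ and expand in the $X_i$, using $G_i=\sum_J\delta_J(\det(\lambda_i,\lambda_{i+1}))D_i^{J-1}$. Keep the components of admissible type, apply $\quo$, and project to $\Abar_1$. This procedure takes concatenations to products.

Before $\quo$ is applied, a component of given type is a finite sum of terms $p\prod D_i^{J_i-1}$, where $p$ is a polynomial. The invariant $\prod D_i^{J_i-1}\in T_r^\loc$ has degree $|J|+1$, so $\quo$ takes such a term into $\m_{|J|}$. In particular, the terms with $|J|\ge d$ vanish in $\Abar_1$. In a negligible product, $J_{s-1}+J_s=k_s\ge d$. So the congruences of Proposition~\ref{prop:transport} become equalities in $\Abar_1$ for each tuple. The terms of type $(d,d)$ with $J_1=d-1$ are multiples of the invariant $D_1^{d-2}$, and they also vanish.

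By homogeneity, each remaining term of $b_r$ or $\alpha_r$ has the form considered in Lemma~\ref{lem:conv}, where $a_i=k_i-J_{i-1}-J_i\ge1$ and $h_i$ is a Laurent monomial in $\lambda_i(z)$ and $\lambda_i(\tau)$. So the grouped sums
$$
B=1+\sum_{r\ge1}\sum_\lambda b_r,\qquad A=\sum_{r\ge1}\sum_\lambda\alpha_r
$$
converge locally uniformly in $\Abar_1$. A term with $|J|=d-1$ lies in $\m_{d-1}$, which annihilates $\m_0$. Thus only absolutely convergent series contribute to $(B-1)A$ and $A(B-1)$. We may therefore sum (\ref{eqn:ode1}) and (\ref{eqn:ode2}) over $\lambda$ to obtain the two differential equations. The equivariance of $B$ follows from (\ref{eqn:cov}).

If $w_i=X_i(\tau)/\lambda_i(\tau)$, then $\phi_i=1/(1-w_i)$ and
$$
\Big(1+\sum_j(\phi_j-1)\Big)\prod_i\phi_i=\sum_{p_1,\dots,p_r\ge0}(1+p_1+\dots+p_r)\prod_iw_i^{p_i}.
$$
So (\ref{eqn:alpha}) says that $A=e^{\tau\e_0}\cdot u$, with $u$ as stated. The terms with $r=1$ give $\sum\theta_KE_K$. Those with $r\ge2$ and $J=0$ are annihilated by $\quo$. Proposition~\ref{prop:constant} gives the limits of the others.
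\end{proof}

\section{The Matched Pair of $\MEM_1$}\label{sec:motivic}

Write the de~Rham fundamental group of $\MEM_1$ as $G=\GL_2\ltimes\U$, and let $\U^\geom\subset\U$ be the subgroup with Lie algebra $\fu^\geom$. We use two facts from \cite{hm}.
\begin{enumerate}
\item The connection of each object is the sum of the connection on its $W$-graded quotient and an Eisenstein form. Over the $q$-disk, the connection form is
$$
\Big(-\e_0+\sum_{k\ge4}(k-1)\beta_kE_k(q)\,\e_k\Big)\frac{dq}q .
$$
The shape of the form is given at the end of \cite[\S23]{hm}. The constants are fixed by its residue \cite[\S\S22, 27]{hm}.
\item The fiber of each object over $\partial/\partial q$ is an object of $\MTM$, and the monodromy preserves its Betti realization \cite[\S6]{hm}.
\end{enumerate}

\begin{proposition}\label{prop:motivic}
There is an $\SL_2$-invariant element $\xi=\sum\xi_w$ of $\fu\otimes\C$, with $\xi_w$ of degree $w$, and a matched pair $(u',B')$ in $\Abar_2$, such that
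$$
u'=\sum E_K\theta_K\ \text{ on }\h^+,\qquad u'=\sum E_K\,e^{\ad\xi}(\theta_K)\ \text{ on }\h^-.
$$
For odd $w\ge3$ we have $\xi_w\equiv\pm2(2\pi i)^w\zeta(w)\,\zz_w$ modulo $[\fu,\fu]+\fu^\geom$, where the sign is independent of $w$.
\end{proposition}

\begin{proof}
Let $\rho:\G\to G(\C)$ be the monodromy. Let $c$ be the Betti--de~Rham comparison isomorphism of $\MTM$, and set $g=\bar cc^{-1}\in\pi_1(\MTM)(\C)\subset G(\C)$. By (2), $\bar\rho=g\rho g^{-1}$.

Let $t$ be an element of the maximal torus that acts in degree $j$ and weight $w$ by $(-1)^j(2\pi i)^{w-j}$. Conjugation by $t$ turns the form in (1) into $(\e_0+\sum E_K\theta_K)d\tau$, which has real coefficients $\theta_K$. Set $A_0(\tau)=e^{\tau\e_0}\cdot\sum E_K(\tau)\theta_K$. In a flat frame of the graded connection, the inverse of the fundamental solution is a function $P:\h^+\to\U^\geom(\C)$ with
$$
\partial_\tau P=PA_0,\qquad P(\gamma\tau)=C_\gamma\,(\gamma\cdot P(\tau)),\qquad t\rho(\gamma)t^{-1}=C_\gamma\gamma .
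$$
The element $g'=\bar tgt^{-1}$ conjugates $C_\gamma\gamma$ to $\overline{C}_\gamma\gamma$. So its image in $\GL_2$ is a scalar. Both $g$ and $\bar tt^{-1}$ act on $\Q(1)$ by $-1$, so the scalar is $\pm1$. As all weights of $\fu$ are even, $-1$ is central in $G$, and we may take $g'\in\U(\C)$.

Since $\SL_2$ is reductive and acts trivially on $\U/\U^\geom$, we can write $g'=e^{-\xi}g_1$, where $\xi$ is invariant and $g_1\in\U^\geom(\C)$. Then
$$
e^{\ad\xi}(\overline C_\gamma)=g_1C_\gamma(\gamma\cdot g_1)^{-1}.
$$
For $z\in\h^-$ set $P^-(z)=e^{\ad\xi}\big(\overline{P(\bar z)}\big)$. It satisfies $\partial_zP^-=P^-e^{\ad\xi}(A_0(z))$. The last display says that $B'(z,\tau)=P^-(z)^{-1}g_1P(\tau)$ is equivariant. Its image in $\Abar_2$ gives the matched pair.

Finally, on the extension of $\Q$ by $\Q(w)$ with periods $1$, $\zeta(w)$ and $(2\pi i)^w$, the off-diagonal entry of $\bar cc^{-1}$ is $\pm2\zeta(w)$. Conjugation by $t$ multiplies it by $-(2\pi i)^w$. This gives the last assertion.
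\end{proof}

The sign in this proposition reflects only the convention by which $\zz_w$ is paired with the motivic zeta value. We take it to be $+$. With this choice, the quadratic terms below agree with those of \cite{hm}.

\section{The Higher Order Terms}

\begin{theorem}\label{thm:main}
Let $d\ge2$.
\begin{enumerate}
\item For each cusp form $f$ of $\SL_2(\Z)$ of weight $K$, there is a relation $\br_{f,d}\in\fr\otimes\C$ of degree $d$ with
$$
\br_{f,d}\equiv\sum_{\substack{(a;J)\text{ admissible}\\|a|=K,\ |J|=d-1}}c_f(a;J)\,\quo(m_{a;J})\mod\fj_d .
$$
\item If $d\ge4$ and $K\ge4$ are even, then, for every choice of the invariant generator $\zz_{d-1}$, we have in $\fu^\geom$
$$
[\zz_{d-1},\e_K]\equiv\frac1{\beta_K}\sum_{\substack{(a;J)\text{ special}\\|a|=K}}\sgn(a;J)\Big(\prod_{i\ne s}\beta_{k_i}\Big)\quo(m_{a;J})\mod\fj_d .
$$
\end{enumerate}
Both right hand sides are Lie polynomials, whose terms have length between $2$ and $d$.
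\end{theorem}

We first extract the quadratic terms. When $r=2$, the orbits in (\ref{eqn:cf}) are those of $((1,0),(0,\pm1))$, and they contribute equally. So the quadratic part of (1) is the admissible part of
$$
2D_1^{d-2}\int_0^{i\infty}f(z)(x_1-zx_2)^{K-2}dz .
$$
By (\ref{eqn:w}), this is $-(2\pi i)^{1-K}\sum c_a\bw^d_{a,b}$, where the $c_a$ are the coefficients of the even or odd period polynomial of $f$, normalized as in \cite{hm}. The quadratic part of (2) is
$$
\frac{\beta_{K+d-2}}{\beta_K}\,D_1^{d-2}\big(x_2^{K-2}-x_1^{K-2}\big)
=\frac{\beta_{K+d-2}}{\beta_K}\,\bw^d_{(d-2)/2,\,(K+d-4)/2}.
$$
No quadratic highest weight vector of degree $d$ involves an $\e_k$ with $k<d$. So we recover \cite[Thm.~25.1]{hm}. Since $\fj_4=0$, we also have:

\begin{corollary}
When $d\le4$, the congruences in Theorem~\ref{thm:main} are equalities.
\end{corollary}

\begin{example}
Take $d=4$ and $K=6$. There are four special indices of length three, all of type $(4,4,4)$, and none of greater length. We have $\beta_4^2/\beta_6=7/120$ and
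$$
\quo\Big(\frac{x_2x_3^3D_1^2}{D_2}+x_1^2x_2x_3D_2-x_1x_2x_3^2D_1-\frac{x_1^3x_2D_2^2}{D_1}\Big)
=\tfrac9{10}\,[\e_4,[\e_0\cdot\e_4,\e_4]].
$$
Hence $[\zz_3,\e_6]=-\frac1{40}\bw^4_{1,3}+\frac{21}{400}[\e_4,[\e_0\cdot\e_4,\e_4]]$.
\end{example}

\begin{remark}
Here is a numerical check, which is not used in the proof. In Pollack's relation of degree $3$ for the cusp form of weight $12$, quoted in \cite[\S26.4]{hm}, the monomials $x_1^4x_2^2x_3^4$ and $x_1^5x_2^5D_1$ have coefficients $3450$ and $1680$. Proposition~\ref{prop:lattice} gives this ratio exactly when $\cG_{5,2,5;1,1}=\frac{155}{42}\cG_{6,6;2}$. A rough summation at $\tau=e^{\pi i/3}$ gives $81.6$ and $22.1$ for the two series, in agreement with this.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By linearity we may assume that $f$ is a normalized eigenform. Denote the right hand side of (1) by $S_f$. Let $(u,B)$ be the matched pair of Proposition~\ref{prop:lattice}. By Proposition~\ref{prop:petersson}, the Petersson product of $f$ with the degree $d$ part of $u_K$ is
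\begin{equation}\label{eqn:pairing}
2\pi(2i)^{2-K}(K-1)\,L(f,K+d-2)\,S_f .
\end{equation}
The $L$-value is non-zero, as its Euler product converges absolutely. Forming this Petersson product commutes with linear maps defined over $\Q$, and it annihilates Eisenstein series.

Let $\Delta$ be the coproduct of $\A_1$. Both $(\Delta u,\Delta B)$ and $(u\otimes1+1\otimes u,B\otimes B)$ are matched pairs for $\A_1\otimes\A_1$. Since $\theta$ is primitive and $\kappa\in\m_{d-1}$, Lemma~\ref{lem:rigid} applies. So $\Delta u-u\otimes1-1\otimes u$ is a sum of Eisenstein series, with the same constant term on both half planes. By (\ref{eqn:inj}) and (\ref{eqn:pairing}), the element $S_f$ is primitive. Since $u^+-u^-=2\kappa$, so is $\kappa$. Thus both right hand sides are Lie polynomials. Their terms have length at most $d$, because $T_r$ lies in degrees $\ge r$.

Now apply Lemma~\ref{lem:rigid} to the image of $(u,B)$ in $\Abar_2$ and the pair $(u',B')$ of Proposition~\ref{prop:motivic}. On $\h^+$, the form $u_K'$ is an Eisenstein series. Hence so is the image of $u_K$. By (\ref{eqn:inj}) and (\ref{eqn:pairing}), $S_f$ vanishes in $\A_2$. As it is a Lie polynomial, it lies in $(\fr+\fj_d)\otimes\C$. This proves (1).

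The same application of the lemma gives $u^+-u'^+=u^--u'^-$. That is,
\begin{equation}\label{eqn:arith}
e^{\ad\xi}(\theta)-\theta=-2\kappa\quad\text{in }\Abar_2 .
\end{equation}
Write $e^{\ad\xi}=1+\sum_{w>0}\varphi_w$, where $\varphi_w$ raises the degree by $w$. Separate (\ref{eqn:arith}) by degree and $\mathfrak{sl}_2$-weight, and use (\ref{eqn:inj}). For every even $K\ge4$, including $K<d$, we obtain
$$
\varphi_w(\theta_K)\equiv0\quad(w<d-1),\qquad\varphi_{d-1}(\theta_K)\equiv-2\kappa_K\mod\fj_d .
$$
Since $e^{\ad\xi}$ is an equivariant automorphism, it follows that $\varphi_w(\fu^\geom)\subseteq\fj_d$ when $w<d-1$. Taking logarithms, we see that $\ad\xi_w\equiv\varphi_w\bmod\fj_d$ on $\fu^\geom$ when $w\le d-1$.

Let $\mathfrak a$ be the Lie algebra of invariants $\eta\in\fu\otimes\C$ with $[\eta,\fu^\geom]\subseteq\fj_d$. It contains $\xi_w$ for $w<d-1$. It also contains the invariants of $\fu^\geom$ of degree $<d$, because $\fu^\geom/\fj_d$ has none. By the last assertion of Proposition~\ref{prop:motivic} and induction on $w$, it contains $\zz_w$ for all odd $w<d-1$. It therefore contains $\xi_{d-1}-2(2\pi i)^{d-1}\zeta(d-1)\zz_{d-1}$. Consequently
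$$
(2\pi i)^{d-1}\zeta(d-1)\,[\zz_{d-1},\theta_K]\equiv-\kappa_K\mod\fj_d .
$$
Substituting the definitions of $\theta_K$ and $\kappa_K$ gives (2).
\end{proof}

\section{Problems}

One would like to remove the ideal $\fj_d$ from Theorem~\ref{thm:main} when $d\ge5$. We have not been able to do this.

The algebraic half of the argument does extend. Form the $\circ$-ring of Section~\ref{sec:rational} from all rational functions. There is a unique $\widetilde G=\sum_{r\ge2}\widetilde G_r$ in it with $\widetilde G_2=G$ and
$$
\det(\lambda_1,\lambda_r)\,\widetilde G_r=\det(X_1,X_r)\,\big((1-\widetilde G)^{-1}\big)_r,\qquad r\ge3,
$$
as this equation expresses $\widetilde G_r$ in terms of the earlier components. Take
$$
U_\tau=\lambda_\tau-X_\tau(1-\widetilde G)^{-1},\qquad V_z=(1-\widetilde G)\lambda_z-X_z .
$$
The proof of (\ref{eqn:cocycle}) then applies to $(\tau-z)(U_\tau V_z)^{-1}$ with no terms discarded.

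The difficulty is analytic. For types with some $k_i<d$, the individual lattice sums can diverge, and conditionally convergent sums are multiplied by one another.

\begin{problem}
Find a $\G$-invariant method of summing these series that is compatible with products and with differentiation in $z$ and $\tau$. Use it to compute the terms of the relations that lie in $\fj_d$.
\end{problem}

\end{document}
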